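\documentclass[10pt]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A Short Proof of S\'ark\"ozy's Theorem with Strong Bounds\\ for Quadratic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short, self-contained proof that a subset of $\{1,2,\dots,N\}$ whose differences avoid the nonzero values of an intersective quadratic has density $O(e^{-c\sqrt{\log N}})$. This contains a theorem of Hamel, Lyall, and Rice.
\end{abstract}
\maketitle
\setlength{\parskip}{5pt}

\section{Introduction}
\subsection{Background and previous results}
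Answering a question of Lov\'asz, Furstenberg \cite{Furst} and S\'ark\"ozy \cite{sarkozy} showed that a subset of $[1,N]=\{1,2,\dots,N\}$ in which no two elements differ by a nonzero square has size $o(N)$. The squares can be replaced by the values of any \textit{intersective} polynomial, meaning a nonzero $f\in\Z[x]$ with a root modulo every positive integer. This is due to Kamae and Mend\`es France \cite{KMF}, and Lucier \cite{Lucier} made it quantitative.

For squares, Pintz, Steiger, and Szemer\'edi \cite{PSS} obtained a density bound smaller than every negative power of $\log N$. Their method was carried over to all intersective quadratics in the following theorem, where $A-A$ is the set of differences of elements of $A$.

\begin{thmA}[Hamel, Lyall, and Rice, \cite{HLR}] Let $f\in\Z[x]$ be an intersective quadratic, and let $\rho<1/\log 3$. If $A\subseteq[1,N]$ and $A-A$ contains no nonzero value $f(n)$ with $n\in\N$, then
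\begin{equation*} \frac{|A|}{N}\ll_{f,\rho}(\log N)^{-\rho\log\log\log\log N}. \end{equation*}
\end{thmA}

The proof in \cite{HLR} runs two iterations. It also needs a family of auxiliary polynomials, a sixth moment estimate for Weyl sums, and a lemma from \cite{BPPS} on sums of rational numbers. Rice \cite{Rice} extended the method to every degree. Stronger bounds then came from combining a density increment with additive energy estimates (Bloom and Maynard \cite{BM} for squares, Arala \cite{Arala} in general) or with global hypercontractivity. By the latter route, Green and Sawhney \cite{GS} reached density $e^{-c\sqrt{\log N}}$ for squares, and Adajar et al.\ \cite{Adajar} reached $e^{-c(\log N)^{\mu}}$, for any $\mu<1/2$, for intersective polynomials. Recent preprints of OpenAI \cite{OAIsq, OAIpoly} give power savings. Already for squares, that argument involves an elaborate construction of reflection positive measures and an induction on scales.

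A different approach, the \textit{van der Corput method}, goes back to \cite{KMF}. One looks for a cosine sum, with frequencies among the forbidden differences, which is large at $0$ and never very negative. Slijep\v{c}evi\'c \cite{Slip} obtained the bound $(\log N)^{-1/3}$ for squares in this way. Using coefficients of both signs, Green \cite{Green} obtained a power saving for shifted primes, and Fan, Lott, Magyar, Matolcsi, and Ruzsa \cite{FLMMR} obtained one for cubes. For squares the method gives the following.

\begin{thmB}[Fan and Lott, \cite{FL}] If $A\subseteq[1,N]$ and $A-A$ contains no nonzero square, then
\begin{equation*} \frac{|A|}{N}\ll e^{-c\sqrt{\log N\log\log N}} \end{equation*}
for an absolute constant $c>0$.
\end{thmB}

\subsection{Main result of this paper}
We prove Theorem A, in a stronger form, by writing down one exponential sum and bounding its real part from below.

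\begin{theorem}\label{main} There is an absolute constant $c>0$ with the following property. Let $f\in\Z[x]$ be an intersective quadratic. If $A\subseteq[1,N]$ and $A-A$ contains no nonzero value $f(n)$ with $n\in\N$, then
\begin{equation*} \frac{|A|}{N}\ll_f e^{-c\sqrt{\log N}}. \end{equation*}
\end{theorem}

Since $\log\log N\cdot\log\log\log\log N=o(\sqrt{\log N})$, this implies Theorem A, indeed for every $\rho$. The bound is weaker than those of \cite{OAIpoly} and, for squares, of Theorem B. The contribution of this paper is the proof. It has no iteration, no auxiliary polynomials, no moment estimates, and no minor arcs. The only outside results it uses are Dirichlet's approximation theorem, Chebyshev's bound $\pi(x)\ll x/\log x$, Parseval's identity, and the value of the Gaussian integral.

\subsection{Remark on the sources of the argument}
The closest earlier works are \cite{FL} and \cite{FLMMR}. Our weight is a truncated sum of Ramanujan sums, a device used for cubes in \cite{FLMMR}. We know \cite{FL} only through the account in \cite{FLMMR}, so there may be further overlap with it when $f(x)=x^2$. Confining both the arithmetic factor and the oscillatory integral to sectors is an idea from Fan and Lott's work on sums of two squares. It is described in \cite{KLMS}, where exponential damping like ours also appears. Working on progressions through a root of $f$ is taken from \cite{Lucier}, and the exponential sum estimates in Section 6 and the appendix are classical.

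The step we believe to be new is Lemma \ref{arith}. In \cite{FLMMR}, the arithmetic factor is split into local factors, each of which is analyzed and made nonnegative by a choice of parameter. Here no local factor of a Gauss sum is ever computed: a single positive term dominates all the others in absolute value. This is why all intersective quadratics can be treated at once, with no distinction between simple and double roots and no exceptional primes.

\section{Preliminary Notation: The Weight and the Gauss Sums}
Fix an intersective quadratic $f$ with leading coefficient $a$. Replacing $f$ by $-f$ if necessary, we take $a>0$, and we fix $n_0\in\N$ such that $f$ and $f'$ are positive on $[n_0,\infty)$. We may assume throughout that $N$ is large in terms of $f$, and implied constants may depend on $f$.

We write $e(x)=e^{2\pi ix}$, and $\E_y$ for the mean of a periodic function of $y\in\Z$. The letter $p$ denotes a prime, $\mu$ is the M\"obius function, and $\omega(k)$ counts the distinct primes dividing $k$. Denominators of rationals are taken in lowest terms, and square roots are principal. Our parameters are
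\begin{equation*} L=\log N,\qquad D=N^{1/20},\qquad s=c_0/\sqrt{L},\qquad \eta=D^{-s/2}=e^{-c_0\sqrt{L}/40}, \end{equation*}
where $c_0\in(0,1/4]$ is an absolute constant chosen in Section 5.

\begin{definition} Fix an integer $r$ with $f(r)\equiv0 \pmod{N!}$. For $d\le D$ and $n\in\Z$, let
\begin{equation*} \lambda_d=\sum_{j\le D/d}\mu(j)(dj)^{-s} \text{ \ and \ } w(n)=\sum_{\substack{d\le D\\ d\mid n-r}}d\lambda_d. \end{equation*}
For real $\theta$, let
\begin{equation*} T(\theta)=2\sqrt{\frac{a}{\pi N}}\sum_{n>n_0}w(n)e^{-f(n)/N}e(\theta f(n)). \end{equation*}
Finally, for $\xi\in\Q$ and $d\in\N$, let
\begin{equation*} G_\xi(d)=\E_y\, e(\xi f(r+dy)) \text{ \ and \ } F(\xi)=\sum_{d\le D}\lambda_dG_\xi(d). \end{equation*}
\end{definition}

The choice of $r$ is our only use of intersectivity, and the size of $r$ will never matter. Since $w$ is bounded, the series for $T$ converges absolutely and uniformly.

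We need one standard estimate, proved in Appendix \ref{A}: if $\alpha,\gamma\in\Q$ have least common denominator $t$, then
\begin{equation}\label{gauss} |\E_y\, e(\alpha y^2+\gamma y)|\le\sqrt{2/t}. \end{equation}

\section{Overview of the argument}
The frequencies of $T$ are forbidden differences, so $T$ is orthogonal to the squared modulus of the Fourier transform of $A$. If $\re T\gg1$ near $0$ and $\re T\geq -O(\eta)$ everywhere, this forces $|A|/N\ll\eta$. Near a rational $\xi$, the sum $T$ is approximately $F(\xi)$ times a factor whose argument lies in $(-\pi/4,\pi/4)$. It therefore suffices to keep $F(\xi)$ close to a positive number.

The Gauss sum $G_\xi(d)$ equals $1$ when $d$ is a multiple of a certain integer $\ell$, and it decays with the part of $\ell$ that $d$ misses. Imagine choosing $d$ at random so that each $m$ divides it with probability $m^{-s}$. The event $\ell\mid d$ would contribute $\ell^{-s}$ to the mean of $G_\xi(d)$. Missing a prime $p\mid\ell$ would contribute about $sp^{-1/2}\log p$ times as much, and these ratios sum to $O(s\sqrt{\log N})$, which is small by the choice of $s$.

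No such random integer exists, but the signed weights $\lambda_d$ imitate one: their sum over the multiples of $m$ is exactly $m^{-s}$ for every $m\le D$. The cutoff at $D$ costs roughly $D^{-s}$, and this is the bound in Theorem \ref{main}.

\section{Reduction of Theorem \ref{main} to Two Lemmas}
\subsection{Two Key Lemmas}
The first lemma places the arithmetic factor near the positive real axis.

\begin{lemma}\label{arith} If $\xi\in\Q$ has denominator $q\le N$, then there is a positive integer $\ell\le q$ such that
\begin{equation*} |F(\xi)-\ell^{-s}|\le\tfrac12\ell^{-s}+\eta. \end{equation*}
\end{lemma}

The second is an asymptotic formula whose range covers the whole circle.

\begin{lemma}\label{asym} If $\xi\in\Q$ has denominator $q\le N^{2/3}$ and $|\beta|\le1/(qN^{2/3})$, then
\begin{equation*} T(\xi+\beta)=F(\xi)(1-2\pi iN\beta)^{-1/2}+O(N^{-1/60}\log N). \end{equation*}
\end{lemma}

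\subsection{Proof that Lemmas \ref{arith} and \ref{asym} imply Theorem \ref{main}}
By Dirichlet's theorem, every real $\theta$ can be written as $\xi+\beta$ with $\xi$ and $\beta$ as in Lemma \ref{asym}. The number $\Phi=(1-2\pi iN\beta)^{-1/2}$ satisfies $|\Phi|\le1$ and $\re\Phi\ge|\Phi|/\sqrt2$. Since $N^{-1/60}\log N\ll\eta$, the two lemmas give
\begin{equation}\label{lower} \re T(\theta)\ge\Big(\frac1{\sqrt2}-\frac12\Big)\ell^{-s}|\Phi|-C\eta\ge\frac{\ell^{-s}|\Phi|}{5}-C\eta, \end{equation}
where $C$ depends only on $f$. Thus $\re T+C\eta$ is nonnegative everywhere. If $|\theta|\le1/(10N)$ we can take $\xi=0$, so that $q=\ell=1$ and $|\Phi|\ge1/2$, and (\ref{lower}) gives $\re T(\theta)+C\eta\ge1/10$.

Let $A$ be as in Theorem \ref{main}, and put $\widehat A(\theta)=\sum_{x\in A}e(-x\theta)$. For $|\theta|\le1/(10N)$ we have $\re\widehat A(\theta)\ge|A|/2$. For $n>n_0$, the integral $\int_0^1|\widehat A(\theta)|^2e(\theta f(n))\,d\theta$ counts the pairs in $A$ with difference $f(n)>0$, so it vanishes. Hence $\int_0^1|\widehat A|^2\,T\,d\theta=0$, and Parseval's identity yields
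\begin{equation*} C\eta|A|=\int_{-1/2}^{1/2}|\widehat A(\theta)|^2\big(\re T(\theta)+C\eta\big)\,d\theta\ge\frac1{5N}\cdot\frac{|A|^2}{4}\cdot\frac1{10}. \end{equation*}
Therefore $|A|/N\le200C\eta$, which is Theorem \ref{main} with $c=c_0/40$. \qed

\section{The Arithmetic Factor: Proof of Lemma \ref{arith}}
Write $G=G_\xi$ and $P(x)=\xi(ax^2+f'(r)x)$. Since $q\mid f(r)$, we have $G(d)=\E_y\,e(P(dy))$. Let $\ell$ be the least positive integer for which $P(\ell y)$, as a polynomial in $y$, has integer coefficients. Then $\ell\le q$.

\subsection{Three properties of $G$}
We claim that
\begin{equation}\label{three} G(\ell)=1,\qquad |G(\ell/k)|\le\sqrt{2/k}\ \text{ for } k\mid\ell,\qquad G(d)=G(\gcd(d,\ell))\ \text{ for } d\in\N. \end{equation}
The first property is immediate. For the second, write $\ell=gk$, and let $t$ be the least common denominator of the coefficients of $P(gy)$. Then $P(gty)$ has integer coefficients, so $t\ge k$ by the minimality of $\ell$, and (\ref{gauss}) applies.

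For the third, let $g=\gcd(d,\ell)$ and $k=\ell/g$. The coefficients of $P(gy)$ lie in $k^{-2}\Z$, so $e(P(gy))$ has period $k^2$. Since $d/g$ is coprime to $k$, the substitution $y\mapsto(d/g)y$ permutes the residues modulo $k^2$. It therefore preserves the mean, and $G(d)=G(g)$.

\subsection{The dominant term}
By the definition of $\lambda_d$,
\begin{equation*} F(\xi)=\sum_{m\le D}m^{-s}\sum_{j\mid m}\mu(j)G(m/j). \end{equation*}
The inner sum vanishes unless $m\mid\ell$. Indeed, if a prime $p$ divides $m$ to a higher power than it divides $\ell$, then for each $j\mid m$ with $p\nmid j$ the terms $j$ and $pj$ cancel, by the third property in (\ref{three}). Writing $m=dj$ and $\ell=dk$, we obtain
\begin{equation*} F(\xi)=\sum_{dk=\ell}G(d)\sum_{\substack{j\mid k\\ dj\le D}}\mu(j)(dj)^{-s}. \end{equation*}
Dropping the condition $dj\le D$ changes the inner sum by at most $2^{\omega(k)}D^{-s}$, and turns it into
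\begin{equation*} \ell^{-s}k^s\prod_{p\mid k}(1-p^{-s}). \end{equation*}
After this change, the term $k=1$ contributes exactly $\ell^{-s}$. Using the bound on $G$ in (\ref{three}) and the inequality $0\le1-p^{-s}\le s\log p$, we conclude that
\begin{equation}\label{dom} |F(\xi)-\ell^{-s}|\le\sqrt2\,\ell^{-s}(\Sigma_1-1)+\sqrt2\,D^{-s}\Sigma_2, \end{equation}
where
\begin{equation*} \Sigma_1=\sum_{k\mid\ell}k^{s-1/2}\prod_{p\mid k}(s\log p) \text{ \ and \ } \Sigma_2=\sum_{k\mid\ell}2^{\omega(k)}k^{-1/2}. \end{equation*}

\subsection{The two error terms}
Both summands are multiplicative in $k$. Summing a geometric series at each prime and using $s\le1/4$, we find
\begin{equation}\label{euler} \Sigma_1\le\prod_{p\mid\ell}\big(1+7sp^{s-1/2}\log p\big) \text{ \ and \ } \Sigma_2\le\prod_{p\mid\ell}\big(1+7p^{-1/2}\big). \end{equation}
Chebyshev's bound gives $\sum_{p\le L}p^{-1/2}\ll\sqrt L/\log L$. Also $L^s\le2$ and $\log\ell\le L$. Separating the primes $p\le L$ from the rest, we get
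\begin{equation}\label{primes} \sum_{p\mid\ell}p^{s-1/2}\log(pL)\le2L^s\log L\sum_{p\le L}p^{-1/2}+2L^{s-1/2}\log\ell\le C_0\sqrt L, \end{equation}
where $C_0$ is absolute and independent of $c_0$. Since $\log(pL)$ exceeds both $\log p$ and $\log L$, it follows from (\ref{euler}) and (\ref{primes}) that
\begin{equation*} \Sigma_1\le e^{7C_0c_0} \text{ \ and \ } \Sigma_2\le e^{7C_0\sqrt L/\log L}. \end{equation*}
We now fix $c_0$ so small that $e^{7C_0c_0}\le4/3$, which gives $\sqrt2(\Sigma_1-1)\le1/2$. For large $N$ we also have $\sqrt2\,\Sigma_2\le e^{c_0\sqrt L/40}=\eta^{-1}$. As $D^{-s}=\eta^2$, the lemma follows from (\ref{dom}). \qed

\section{The Asymptotic Formula: Proof of Lemma \ref{asym}}
\subsection{Partial sums at $\xi$}
Fix $d\le D$. The function $\psi(y)=e(\xi f(r+dy))$ has period $q$, so
\begin{equation*} \psi(y)=\sum_{h=0}^{q-1}b_he(hy/q), \text{ \ where \ } b_h=\E_y\,\psi(y)e(-hy/q). \end{equation*}
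Here $b_0=G_\xi(d)$. The phase in $b_h$ is quadratic with leading coefficient $\xi ad^2$, whose denominator is at least $q/(ad^2)$. Hence (\ref{gauss}) gives $b_h\ll d/\sqrt q$ for all $h$. For $0<h<q$, the sum of $e(hy/q)$ over any interval is $O(q/\min\{h,q-h\})$. Thus, for any finite interval $J$ of integers,
\begin{equation*} \sum_{y\in J}\psi(y)=G_\xi(d)|J|+O(d\sqrt q\log N). \end{equation*}
For $x\ge n_0$, apply this to the $(x-n_0)/d+O(1)$ integers $y$ with $n_0<r+dy\le x$. Then multiply by $d\lambda_d$ and sum over $d\le D$. Since $|\lambda_d|\le D/d$, we have $\sum_{d\le D}d^2|\lambda_d|\le D^3$, and so
\begin{equation}\label{R} R(x):=\sum_{n_0<n\le x}w(n)e(\xi f(n))-(x-n_0)F(\xi)\ll D^3\sqrt q\log N \end{equation}
uniformly in $x$.

\subsection{Summation by parts}
Let $z=1/N-2\pi i\beta$ and $\phi(x)=e^{-zf(x)}$, so that $e^{-f(n)/N}e((\xi+\beta)f(n))=e(\xi f(n))\phi(n)$. Because $f$ and $f'$ are positive on $[n_0,\infty)$,
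\begin{equation*} \int_{n_0}^\infty|\phi'(x)|\,dx=|z|\int_{n_0}^\infty f'(x)e^{-f(x)/N}\,dx\le N|z|. \end{equation*}
The hypotheses on $q$ and $\beta$ give $\sqrt q\,N|z|\le\sqrt q(1+2\pi N|\beta|)\ll N^{1/3}$. Summation by parts and (\ref{R}) therefore yield
\begin{equation}\label{parts} \sum_{n>n_0}w(n)e(\xi f(n))\phi(n)-F(\xi)\int_{n_0}^\infty\phi(x)\,dx=-\int_{n_0}^\infty R(x)\phi'(x)\,dx\ll D^3N^{1/3}\log N. \end{equation}
To evaluate the main term, write $f(x)=a(x-x_0)^2+f(x_0)$. Since $\re z>0$ and $|z|\ll1$, we have $e^{-zf(x_0)}=1+O(|z|)$ and
\begin{equation*} \int_{n_0}^\infty\phi(x)\,dx=e^{-zf(x_0)}\Big(\int_0^\infty e^{-azx^2}\,dx+O(1)\Big)=\frac12\sqrt{\frac{\pi}{az}}+O(1). \end{equation*}
We insert this into (\ref{parts}), use the trivial bound $|F(\xi)|\le D^3$, and multiply by $2\sqrt{a/(\pi N)}$. The result is
\begin{equation*} T(\xi+\beta)=F(\xi)(Nz)^{-1/2}+O(D^3N^{-1/6}\log N). \end{equation*}
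As $Nz=1-2\pi iN\beta$ and $D^3N^{-1/6}=N^{-1/60}$, this is the lemma. \qed

\appendix
\section{The Gauss Sum Estimate: Proof of (\ref{gauss})}\label{A}
Let $S=\E_y\,e(\alpha y^2+\gamma y)$, and let $t'$ be the denominator of $\alpha$. The shift $y\mapsto y+t'$ shows that $S=e(\gamma t')S$. So either $S=0$, or $\gamma t'\in\Z$ and hence $t'=t$. In the latter case,
\begin{equation*} |S|^2=\E_h\,e(\alpha h^2+\gamma h)\,\E_y\,e(2\alpha hy)\le\frac1t\,\#\{h \bmod t:2\alpha h\in\Z\}\le\frac2t. \end{equation*}
\qed

\begin{thebibliography}{99}

\bibitem{Adajar}
{\sc C. F. E. Adajar, R. Agrawal, M. R. Choudhuri, C. Y. Chuah, S. Fan, S. Hegde, A. Lott, K. Nandakumar, N. R. Ponagandla}, {\em Extensions of the Furstenberg-S\'ark\"ozy theorem via the arithmetic level-$d$ inequality}, arXiv:2605.16216.

\bibitem{Arala}
{\sc N. Arala}, {\em A maximal extension of the Bloom-Maynard bound for sets with no square differences}, arXiv:2303.03345.

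\bibitem{BPPS}
{\sc A. Balog, J. Pelik\'an, J. Pintz, E. Szemer\'edi}, {\em Difference sets without $\kappa$th powers}, Acta Math. Hungar. 65 (1994), pp. 165-187.

\bibitem{BM}
{\sc T. F. Bloom, J. Maynard}, {\em A new upper bound for sets with no square differences}, Compos. Math. 158 (2022), pp. 1777-1798.

\bibitem{FL}
{\sc S. Fan, A. Lott}, preprint on the van der Corput property for squares (2026), as reported in Section 1 of \cite{FLMMR}.

\bibitem{FLMMR}
{\sc S. Fan, A. Lott, \'A. Magyar, M. Matolcsi, I. Z. Ruzsa}, {\em On the van der Corput property for cubes}, arXiv:2611.05267.

\bibitem{Furst}
{\sc H. Furstenberg}, {\em Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. 31 (1977), pp. 204-256.

\bibitem{Green}
{\sc B. Green}, {\em On S\'ark\"ozy's theorem for shifted primes}, J. Amer. Math. Soc. 37 (2024), pp. 1121-1201.

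\bibitem{GS}
{\sc B. Green, M. Sawhney}, {\em New bounds for the Furstenberg-S\'ark\"ozy theorem}, arXiv:2411.17448.

\bibitem{HLR}
{\sc M. Hamel, N. Lyall, A. Rice}, {\em Improved bounds on S\'ark\"ozy's theorem for quadratic polynomials}, Int. Math. Res. Not. (2013), no. 8, pp. 1761-1782.

\bibitem{KLMS}
{\sc A. Kalogirou, A. Lott, \'A. Magyar, A. Singha Roy}, {\em The Furstenberg-S\'ark\"ozy theorem for sums of an even number of odd powers}, arXiv:2609.16595.

\bibitem{KMF}
{\sc T. Kamae, M. Mend\`es France}, {\em Van der Corput's difference theorem}, Israel J. Math. 31 (1978), pp. 335-342.

\bibitem{Lucier}
{\sc J. Lucier}, {\em Intersective sets given by a polynomial}, Acta Arith. 123 (2006), pp. 57-95.

\bibitem{OAIsq}
{\sc OpenAI}, {\em A power saving for square-difference-free sets}, preprint (2026), github.com/openai/math.

\bibitem{OAIpoly}
{\sc OpenAI}, {\em A power saving for intersective polynomial differences with an exponent depending only on the degree}, preprint (2026), github.com/openai/math.

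\bibitem{PSS}
{\sc J. Pintz, W. L. Steiger, E. Szemer\'edi}, {\em On sets of natural numbers whose difference set contains no squares}, J. London Math. Soc. 37 (1988), pp. 219-231.

\bibitem{Rice}
{\sc A. Rice}, {\em A maximal extension of the best-known bounds for the Furstenberg-S\'ark\"ozy theorem}, Acta Arith. 187 (2019), pp. 1-41.

\bibitem{sarkozy}
{\sc A. S\'ark\"ozy}, {\em On difference sets of sequences of integers I}, Acta Math. Hungar. 31 (1978), pp. 125-149.

\bibitem{Slip}
{\sc S. Slijep\v{c}evi\'c}, {\em On van der Corput property of squares}, Glas. Mat. 45 (2010), pp. 357-372.

\end{thebibliography}
\end{document}
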